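\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\begin{document}
\title{Deriving the charm-quark shift of the QCD phase diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The difference between the QCD phase diagrams for $N_f=2+1$ and $N_f=2+1+1$ flavors has been studied numerically with truncated Dyson-Schwinger equations. The reported shifts of the critical end point range from insignificant to three percent. Here the behavior of this difference at large charm mass $M$ is derived in untruncated QCD. After matching $f_\pi$, $m_\pi$ and $m_K$, the chiral crossover, a first-order line and its end point all move by $\alpha_s(M)^{1.247}/M^2$, with coefficients fixed by one four-quark operator of the three-flavor theory. At leading order in $1/N_c$ the four-quark contribution is evaluated in closed form. This gives parameter-free formulas for the shifts, including that of the end point, in terms of three-flavor data alone.
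\end{abstract}

\section{Introduction}

Locating a critical end point (CEP) of QCD is a central aim of the beam energy scan at RHIC and of the CBM experiment at FAIR. Lattice QCD finds a crossover at $156.5(1.5)$ MeV for zero chemical potential \cite{HotQCD18}. Functional methods place a CEP near $T=110$ MeV and $\mu_B=600$--$650$ MeV \cite{Fu,GaoPaw,Gunkel}, see \cite{Review} for a review. These results refer to $N_f=2+1$ flavors, so one needs to know the error made by leaving out the charm quark.

Welzbacher, Fischer and Luecker addressed this question with Dyson-Schwinger equations (DSEs) \cite{WFL,FLW}. With both theories tuned to the same vacuum observables, they found no significant shift at a resolution of 1--2 MeV. In another truncation, Gao, Guan and Matsuzaki recently found that charm moves the CEP from $(T,\mu_B)=(102.9,618.8)$ MeV to $(104.3,600.1)$ MeV \cite{GGM}. Neither calculation controls the truncation error of the shift.

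More is known in the vacuum. Heavy-quark decoupling \cite{Decoupling} implies $1/M^2$ corrections to ratios of hadronic scales, and these were measured to be a few permille in a theory without light quarks \cite{Bruno,Athenodorou}. The accompanying logarithms have been discussed for decoupling to the pure gauge theory \cite{DallaBrida}. With light quarks, Husung, Marquard and Sommer carried out the analogous analysis for lattice artifacts \cite{Husung}. We follow their renormalization group method, and the anomalous dimensions we need are known.

In this work we derive the charm-induced shift of the phase diagram itself. Let $X$ be the chiral transition temperature at given chemical potential, or a coordinate of the CEP. Our first result, Eq.~(\ref{eq:law}), is that $X$ shifts by $X_1\alpha_s(M)^{1.247}/M^2$ at large $M$, together with expressions for $X_1$. It holds for three colors and involves no truncation. Our second result, Eqs.~(\ref{eq:fock})--(\ref{eq:cep}), evaluates the responsible four-quark term at leading order in $1/N_c$. It gives the shifts without any four-flavor calculation. We also identify a cancellation in QCD that the truncations of \cite{WFL,FLW,GGM} do not contain.

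\section{Framework}

We use the Euclidean Lagrangian
\begin{equation}
\mathcal L=\tfrac14F^a_{\nu\rho}F^a_{\nu\rho}+\sum_f\bar\psi_f(\gamma_\nu D_\nu+m_f-\mu_f\gamma_4)\psi_f ,\qquad D_\nu=\partial_\nu+igA^a_\nu t^a ,
\end{equation}
with $m_u=m_d=m_l$, $\mu_u=\mu_d=\mu$, fixed $\mu_s$ and $\mu_c=0$. The $\overline{\rm MS}$ scale is called $\zeta$. We write $M=m_c(m_c)$ and $\alpha=\alpha_s(M)$, and expand for large $M$ at fixed $T$, $\mu$ and light-hadron masses.

Two standard assumptions are made. The first is that the decoupling theorem holds beyond perturbation theory, as in \cite{Bruno,Athenodorou}. The four-flavor theory is then three-flavor QCD plus a local term $\mathcal L_6\propto1/M^2$, up to higher powers of $1/M$ and to thermal charm contributions that are exponentially small in $M/T$. The coefficients in $\mathcal L_6$ do not depend on the medium, since $T$ enters through boundary conditions and the $\mu_f$ are flavor gauge fields of zero field strength. The second assumption is needed only for statements on the first-order line and the CEP. It is that the three-flavor theory has such a line, ending in an ordinary, non-degenerate critical point.

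The construction of $\mathcal L_6$ has two steps, of which the first is the matching at $\zeta=M$. The charm loop adds to the inverse gluon dressing function $1/Z(k^2)$ a term $\Pi_c$ with
\begin{equation}
\Pi_c(k^2)-\Pi_c(0)=-\frac{\alpha}{\pi}\int_0^1\!dx\,x(1-x)\ln\Big[1+x(1-x)\frac{k^2}{M^2}\Big]=-\frac{\alpha k^2}{30\pi M^2}+\dots
\label{eq:Pi}
\end{equation}
The charm loops in the gluon vertices complete $\Pi_c(0)$ to a multiple of $F^2$, which only redefines the coupling. They complete the $k^2$ term to the first operator in
\begin{equation}
\mathcal L_6=-\kappa\,(D_\nu F_{\nu\rho})^a(D_\sigma F_{\sigma\rho})^a+\frac{c_F}{M^2}\,g^3f^{abc}F^a_{\nu\rho}F^b_{\rho\sigma}F^c_{\sigma\nu},\qquad \kappa=\frac{\alpha}{60\pi M^2}.
\label{eq:L6}
\end{equation}
This is the full one-loop result, with $|c_F|=1/(2880\pi^2)$ \cite{Matching}.

The first operator can be removed by the equation of motion \cite{Arzt}. Let $J^a_\rho=\sum_{f=u,d,s}\bar\psi_f\gamma_\rho t^a\psi_f$. Then $\delta S/\delta A=-DF+igJ$, and therefore
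\begin{equation}
-\kappa\,(DF)^2=\kappa\,\frac{\delta S}{\delta A}\cdot(DF+igJ)+\kappa g^2J^2 .
\end{equation}
The substitution $A\to A-\kappa(DF+igJ)$ cancels the first term on the right. It is local, respects the thermal boundary conditions and has unit Jacobian in dimensional regularization. It thus leaves the partition function unchanged at all $T$ and $\mu$. What remains of the $k^2$ term in Eq.~(\ref{eq:Pi}) is
\begin{equation}
\mathcal L_{4q}=\frac{\alpha^2}{15M^2}\,J^a_\rho J^a_\rho .
\label{eq:JJ}
\end{equation}

The second step is the evolution to hadronic scales. Let $L,R$ be the left- and right-handed quark currents summed over $u,d,s$, and let $L^a,R^a$ be their color-octet partners. Chiral symmetry, parity and Fierz identities leave four four-quark operators,
\begin{equation}
O=(O_1,\dots,O_4)=\big(LL+RR,\;\;L^aL^a+R^aR^a,\;\;LR,\;\;L^aR^a\big).
\end{equation}
We write $M^2\mathcal L_{4q}=c\cdot O$. By Eq.~(\ref{eq:JJ}) the initial value is $c(M)=\alpha^2v/15$ with $v=(0,1,0,2)$. With a dot for $(4\pi/\alpha_s)\,d/d\ln\zeta$, the one-loop current-current and penguin anomalous dimensions \cite{BBL,JMS} read in this basis
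\begin{align}
\dot c_1&=3(1-N_c^{-2})\,c_2, &\dot c_2&=12c_1-\frac{12}{N_c}c_2+\mathcal P(c),\nonumber\\
\dot c_3&=-3(1-N_c^{-2})\,c_4, &\dot c_4&=-12c_3-6\Big(N_c-\frac2{N_c}\Big)c_4+2\mathcal P(c).
\label{eq:RG}
\end{align}
For three light flavors the penguin term is $\mathcal P(c)=\frac83c_1+\frac43(3-N_c^{-1})c_2+2c_4$.

The remaining operators of dimension six are $F^3$, the dipole operator $g\bar\psi m\,\sigma\!\cdot\!F\psi$, and
\begin{equation}
({\rm tr}\,m^2)F^2,\qquad({\rm tr}\,m^2)\,\bar\psi m\psi,\qquad\bar\psi m^3\psi ,
\label{eq:massops}
\end{equation}
where $m$ is the light mass matrix. None of them mixes with the $O_i$ at one loop. If the dipole coefficient is written as $\alpha_sc_D/M^2$, then for $N_c=3$ \cite{JMS,Husung}
\begin{equation}
\dot\alpha_s=-18\,\alpha_s,\qquad\dot c_F=36\,c_F,\qquad\dot c_D=\tfrac{82}{3}\,c_D+{\rm const}\cdot c_F ,
\label{eq:RG2}
\end{equation}
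with $c_D(M)=O(\alpha)$. The operators (\ref{eq:massops}) only change the values of the three-flavor parameters $\Lambda$, $m_l$ and $m_s$, and we absorb them there.

We fix these parameters as in Sets B of \cite{WFL}: both theories must give the same $H=(f_\pi,m_\pi^2,m_K^2)$. Let $\delta_0$ denote the first-order effect of $\mathcal L_6$ at fixed three-flavor parameters, and regard a three-flavor quantity $X$ as a function of $H$. The matched four-flavor value is $X(H-\delta_0H)+\delta_0X$. The physical shift is therefore
\begin{equation}
\delta X\equiv X_{2+1+1}-X_{2+1}=\delta_0X-\sum_H\frac{\partial X}{\partial H}\,\delta_0H .
\label{eq:match}
\end{equation}

All transition lines are read off from the pressure $p$. We use $s=\partial_Tp$, $n=\partial_\mu p$, $n_f=\partial p/\partial\mu_f$ and $\sigma_f=\partial p/\partial m_f=-\langle\bar\psi\psi\rangle_f$. The crossover temperature $T_{pc}(\mu)$ is the inflection point, assumed non-degenerate, of the subtracted condensate
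\begin{equation}
\Delta_{l,s}=-\mathcal Dp,\qquad\mathcal D=\frac{\partial}{\partial m_u}-\frac{m_l}{m_s}\frac{\partial}{\partial m_s}.
\end{equation}
This definition involves mass derivatives, so the operators (\ref{eq:massops}) could affect it. The first two do not, because $\mathcal D\,{\rm tr}\,m^2=0$. The third has a coefficient of order $\alpha/M^2$ and changes the relative normalization of the two condensates. Since $m(M)\propto\alpha^{4/9}$, this effect is of order $\alpha^{17/9}/M^2$.

\section{Results}

We begin by solving Eq.~(\ref{eq:RG}) for $N_c=3$. It has the form $\dot c=\Gamma c=\Gamma_0c+v\,\mathcal P(c)$, with the same vector $v$ as in the initial condition. Inverting the two $2\times2$ blocks of $\lambda-\Gamma_0$ gives
\begin{equation}
u(\lambda)\equiv(\lambda-\Gamma_0)^{-1}v=\Big(\frac{8}{3K_1},\,\frac{\lambda}{K_1},\,-\frac{16}{3K_2},\,\frac{2\lambda}{K_2}\Big),
\end{equation}
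where $K_1=(\lambda-4)(\lambda+8)$ and $K_2=(\lambda-2)(\lambda+16)$. It follows that $(\lambda-\Gamma)^{-1}v=u(\lambda)/[1-\Phi(\lambda)]$ with
\begin{equation}
\Phi(\lambda)=\mathcal P(u(\lambda))=\frac19\Big[\frac{32}{\lambda+16}+\frac{16}{\lambda+8}+\frac{4}{\lambda-2}+\frac{16}{\lambda-4}\Big].
\end{equation}
All residues are positive. Hence $\Phi=1$ has exactly one root $\lambda_i$ in each of the intervals $(-16,-8)$, $(-8,2)$, $(2,4)$ and $(4,\infty)$. The residues of the resolvent decompose $v$ into eigenvectors, $v=\sum_iv_i$ with $v_i=-u(\lambda_i)/\Phi'(\lambda_i)$, and none of these vanishes. In leading logarithmic order we obtain
\begin{equation}
c(\zeta)=\frac1{15}\sum_{i=1}^4\alpha^{\eta_i}\,\alpha_s(\zeta)^{-\lambda_i/18}\,v_i,\qquad\eta_i=2+\frac{\lambda_i}{18},
\end{equation}
with the values in Table~\ref{tab}. In the same way Eq.~(\ref{eq:RG2}) gives the powers $\alpha^{41/27}$ for the dipole operator and $\alpha^2$ for $F^3$. Higher loops in matching and running cost a further factor $\alpha$.

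\begin{table}[h]
\caption{\label{tab}Roots of $\Phi(\lambda)=1$, or equivalently of $9\lambda^4+94\lambda^3-728\lambda^2-3904\lambda+11264$, with exponents and eigenvectors. The four vectors add up to $v=(0,1,0,2)$.}
\begin{center}
\begin{tabular}{crcrrrr}
\hline
$i$&$\lambda_i$&$\eta_i$&\multicolumn{4}{c}{$v_i$}\\
\hline
1&$-13.548$&1.2473&$0.042$&$-0.212$&$0.213$&$1.082$\\
2&$-5.978$&1.6679&$-0.267$&$0.599$&$0.135$&$0.302$\\
3&$2.268$&2.1260&$-0.022$&$-0.019$&$-0.160$&$0.136$\\
4&$6.814$&2.3785&$0.247$&$0.632$&$-0.188$&$0.480$\\
\hline
\end{tabular}
\end{center}
\end{table}

These exponents can be checked against \cite{Husung}. In the normalization used there a quark loop generates the operators at order $g^2$, so our exponents must exceed theirs by one. Their Table~2 indeed contains $0.24731$, $0.66790$, $1.12600$ and $1.37854$, as well as $0.51852$ and $1$.

The smallest exponent is $\eta_1$. At large $M$ the charm quark therefore acts through a single scale-independent operator,
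\begin{equation}
\mathcal L_6\simeq\epsilon\,Q,\qquad\epsilon=\frac{\alpha^{\eta_1}}{M^2},\qquad Q=\frac1{15}\lim_{\zeta\to\infty}\alpha_s(\zeta)^{-\lambda_1/18}\,v_1\cdot O(\zeta).
\end{equation}
It changes the pressure by $\delta_0p=\epsilon w$, where $w(T,\mu)=-\langle Q\rangle$ is evaluated in the three-flavor theory.

On the crossover we vary the condition $\partial_T^2\mathcal Dp=0$. On the first-order line $T_1(\mu)$ we vary the condition that both phases have equal pressure. At fixed $\mu$ this gives
\begin{equation}
\delta_0T_{pc}=-\epsilon\,\frac{\partial_T^2\mathcal Dw}{\partial_T^3\mathcal Dp},\qquad\qquad\delta_0T_1=-\epsilon\,\frac{[w]}{[s]},
\label{eq:lines}
\end{equation}
where $[y]$ is the value of $y$ in the hot phase minus that in the cold phase.

The CEP, $X_E=(T_E,\mu_E)$, needs a separate argument, since the derivatives of $w$ diverge there. We use the standard description by mixed scaling fields \cite{Scaling}. The singular part of the pressure is a universal function $p_{\rm sing}(r,h)$. The fields $r$ and $h$ are smooth in $T$, $\mu$ and the couplings of local operators, here $\epsilon$. Non-degeneracy means that $\partial(r,h)/\partial(T,\mu)$ is invertible. By the implicit function theorem the solution of $r=h=0$ persists for small $\epsilon$, and it moves according to
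\begin{equation}
\partial_Th\,\delta_0T_E+\partial_\mu h\,\delta_0\mu_E+\epsilon\,\partial_\epsilon h=0,\qquad
\partial_Tr\,\delta_0T_E+\partial_\mu r\,\delta_0\mu_E+\epsilon\,\partial_\epsilon r=0 .
\label{eq:rh}
\end{equation}

The coefficients in Eq.~(\ref{eq:rh}) are three-flavor observables. On the two sides of the first-order line one has $\partial_hp_{\rm sing}\propto\pm|r|^{\beta_I}$ and $\partial_rp_{\rm sing}\propto|r|^{1-\alpha_I}$, with the Ising exponents $\beta_I$ and $\alpha_I$. For $y=s,n,w$, let $B_y$ be the coefficient of $|\mu-\mu_E|^{\beta_I}$ in $[y]$. Let $C_y$ be the coefficient of $|\mu-\mu_E|^{1-\alpha_I}$ in the average of $y$ over the two phases. The chain rule gives $(B_s,B_n,B_w)\propto(\partial_T,\partial_\mu,\partial_\epsilon)h$ and $(C_s,C_n,C_w)\propto(\partial_T,\partial_\mu,\partial_\epsilon)r$. Solving Eq.~(\ref{eq:rh}), we find the finite shifts
\begin{equation}
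\delta_0T_E=\epsilon\,\frac{B_nC_w-B_wC_n}{B_sC_n-B_nC_s},\qquad
\delta_0\mu_E=\epsilon\,\frac{B_wC_s-B_sC_w}{B_sC_n-B_nC_s}.
\label{eq:ising}
\end{equation}
If $r$ and $h$ also depend on $p$, the derivatives above become total derivatives at the CEP, and Eq.~(\ref{eq:ising}) is unchanged.

Equations (\ref{eq:match}), (\ref{eq:lines}) and (\ref{eq:ising}) are linear in the inserted operator, so they apply to each subleading operator as well. For $X=T_{pc}(\mu)$, $T_1(\mu)$, $T_E$ or $\mu_E$ we arrive at our first result,
\begin{equation}
\boxed{\;X_{2+1+1}-X_{2+1}=\frac1{M^2}\Big[X_1\,\alpha^{1.2473}+X_D\,\alpha^{41/27}+X_2\,\alpha^{1.6679}+O(\alpha^{17/9})\Big].\;}
\label{eq:law}
\end{equation}
The coefficients do not depend on $M$. The leading one, $X_1$, is the coefficient of $\epsilon$ obtained by inserting Eq.~(\ref{eq:lines}) or (\ref{eq:ising}) into Eq.~(\ref{eq:match}). The term $X_D$ carries a factor of a light-quark mass. For the first-order line and the CEP the remainder is $O(\alpha^2)$. In particular, a sufficiently heavy quark cannot remove the CEP.

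We now evaluate the four-quark contribution at leading order in $1/N_c$. The method is the factorization familiar from QCD sum rules \cite{SVZ}, combined with the Fierz transformation used for Nambu--Jona-Lasinio models \cite{Buballa}. The color identity is
\begin{equation}
t^a_{ij}t^a_{kl}=\frac{N_c^2-1}{2N_c^2}\,\delta_{il}\delta_{kj}-\frac1{N_c}\,t^a_{il}t^a_{kj},
\end{equation}
and its second term contributes at relative order $1/N_c$. The first term turns Eq.~(\ref{eq:JJ}) into the Minkowski Lagrangian
\begin{equation}
G\sum_{f,f'}\Big[S_{ff'}S_{f'f}+P_{ff'}P_{f'f}-\tfrac12V_{ff'}\!\cdot\!V_{f'f}-\tfrac12A_{ff'}\!\cdot\!A_{f'f}\Big],\qquad
G=\frac{N_c^2-1}{N_c^2}\frac{\alpha^2}{30M^2}.
\label{eq:NJL}
\end{equation}
Here $S,P,V,A$ are the color-singlet bilinears with Dirac matrices $1,i\gamma_5,\gamma^\nu,\gamma^\nu\gamma_5$, renormalized at $\zeta=M$. For three colors $G=4\alpha^2/(135M^2)$.

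Products of color singlets factorize up to relative order $1/N_c$. In a homogeneous, isotropic state that preserves parity and the flavor numbers, the only nonzero averages are $\langle S_{ff}\rangle=-\sigma_f$ and $\langle V^0_{ff}\rangle=n_f$. Hence
\begin{equation}
\boxed{\;\delta_0p=G\sum_{f=u,d,s}\Big(\sigma_f^2-\tfrac12n_f^2\Big).\;}
\label{eq:fock}
\end{equation}
This is consistent with the running. At large $N_c$ the leading eigenvector of Eq.~(\ref{eq:RG}) is $O_4$, with $\dot c_4=-6N_cc_4$. Thus $c_4$ runs like $m^2$, and $c_4\sigma_f^2$ is scale independent. The $\sigma_f^2$ term is the value of the leading operator $Q$. The $n_f^2$ term comes from $O_2$ and completes the four-quark contribution.

Replacing $\epsilon w$ by Eq.~(\ref{eq:fock}) in Eq.~(\ref{eq:lines}) gives both transition lines. For the first-order line,
\begin{equation}
\delta_0T_1=\frac{G}{[s]}\sum_f\Big(\tfrac12[n_f^2]-[\sigma_f^2]\Big).
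\label{eq:first}
\end{equation}
This is positive whenever the condensates drop and the entropy and densities rise across the transition. At fixed three-flavor parameters, the four-quark term therefore enlarges the chirally broken phase.

The vacuum shifts needed in Eq.~(\ref{eq:match}) follow from Eq.~(\ref{eq:NJL}) too. The scalar term shifts each quark mass by $2G\sigma_f^0$, where $\sigma_f^0$ is the vacuum condensate. For a meson $\mathcal M=\pi,K$ with flavors $f\ne f'$ and momentum $q$, the pseudoscalar and axial terms factorize into the amplitudes $\sqrt2f_{\mathcal M}m_{\mathcal M}^2/(m_f+m_{f'})$ and $\sqrt2f_{\mathcal M}q^\nu$. The pseudoscalar term then lowers the squared mass, and the axial term multiplies the kinetic term of the meson by $1-2Gf_{\mathcal M}^2$. With $\mathcal S=2G\sum_f\sigma_f^0\,\partial/\partial m_f$ this yields
\begin{equation}
\delta_0m_{\mathcal M}^2=\mathcal S\,m_{\mathcal M}^2-\frac{4Gf_{\mathcal M}^2m_{\mathcal M}^4}{(m_f+m_{f'})^2}+2Gf_{\mathcal M}^2m_{\mathcal M}^2,\qquad
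\delta_0f_\pi=\mathcal Sf_\pi-Gf_\pi^3+O(Gm_l).
\label{eq:vac}
\end{equation}
By the Gell-Mann--Oakes--Renner relation the first two terms of $\delta_0m_\pi^2$ cancel in the chiral limit, as Goldstone's theorem requires.

We turn to the CEP. At this order in $1/N_c$, as in the DSE truncations under discussion, fluctuations of the order parameter $\phi$ are absent. The critical region is then described by a smooth Landau function, $p=-\min_\phi\Omega$, about whose form we assume nothing further. With primes for $\phi$-derivatives, the CEP satisfies $\Omega'=\Omega''=\Omega'''=0$ and $\Omega''''>0$. A perturbation $\delta\Omega$ thus moves it by $\delta X_E$ with
\begin{equation}
\nabla\Omega'\cdot\delta X_E=-\delta\Omega',\qquad\nabla\Omega''\cdot\delta X_E=-\delta\Omega'',\qquad\nabla=(\partial_T,\partial_\mu).
\label{eq:landau}
\end{equation}
The change of $\phi$ drops out because $\Omega''=\Omega'''=0$.

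Let $j_a$ run over the six sources $m_f$ and $\mu_f$, where a variation of $\mu_f$ means a constant offset. Their conjugate densities are $x_a(\phi)=-\partial\Omega/\partial j_a$, equal to $\sigma_f$ and $n_f$ at the minimum. Put $G_a=G$ for the masses and $G_a=-G/2$ for the chemical potentials. Linearizing Eq.~(\ref{eq:NJL}) with auxiliary fields $y_a$ gives the Landau function $\Omega(\phi;j+y)+\sum_ay_a^2/(4G_a)$. It is stationary at $y_a=2G_ax_a$, that is, for
\begin{equation}
m_f\to m_f+2G\sigma_f,\qquad\mu_f\to\mu_f-Gn_f .
\label{eq:tadpole}
\end{equation}
To first order this gives $\delta\Omega=-\sum_aG_ax_a(\phi)^2$.

We use Eq.~(\ref{eq:landau}) twice. For a change of $j_a$ it gives $\nabla\Omega'\cdot\partial X_E/\partial j_a=x_a'$ and $\nabla\Omega''\cdot\partial X_E/\partial j_a=x_a''$. For the charm term its right-hand sides are $2\sum_aG_ax_ax_a'$ and $2\sum_aG_a(x_ax_a''+x_a'^2)$. The difference $Y=\delta_0X_E-2\sum_aG_ax_a\,\partial X_E/\partial j_a$ therefore obeys
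\begin{equation}
\nabla\Omega'\cdot Y=0,\qquad\nabla\Omega''\cdot Y=2\sum_aG_ax_a'^2 .
\end{equation}
Near the CEP, $([s],[n])$ is proportional to $\nabla\Omega'$. By the Clausius-Clapeyron relation, the first equation then says that $Y$ is parallel to the tangent $\tau=(dT_1/d\mu,1)$ of the transition line. With $b=-\tau\cdot\nabla\Omega''$, the second gives $Y=-(2/b)\sum_aG_ax_a'^2\,\tau$.

It remains to identify $x_a'^2/b$. Let $t=\mu_E-\mu>0$ on the crossover side, and let $z=\phi-\phi_E$. Solving $\Omega'=0$ for $T$ gives $(T,\mu)-X_E=-t\tau+O(t^2,tz,z^3)$, and hence
\begin{equation}
\Omega''=bt+\tfrac12\Omega''''z^2+O(t^2,tz,z^3).
\end{equation}
The susceptibility $\partial^2p/\partial j_a^2$ equals $x_a'^2/\Omega''$ plus a regular term. Its maximum lies at $z=O(t)$, so that
\begin{equation}
\mathcal R_a\equiv\lim_{\mu\uparrow\mu_E}(\mu_E-\mu)\max_T\frac{\partial^2p}{\partial j_a^2}=\frac{x_a'^2}{b}\ge0 .
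\end{equation}
The shift of the end point is therefore
\begin{equation}
\boxed{\;\delta_0X_E=G\sum_f\Big[2\sigma_f\frac{\partial X_E}{\partial m_f}-n_f\frac{\partial X_E}{\partial\mu_f}-\big(2\mathcal R_{m_f}-\mathcal R_{\mu_f}\big)\,\tau\Big].\;}
\label{eq:cep}
\end{equation}
Everything in the bracket is evaluated at the three-flavor CEP. Together with Eqs.~(\ref{eq:match}) and (\ref{eq:vac}), this fixes both coordinates of the shift without a free parameter.

As a test, consider $\Omega=\frac12\omega_2\phi^2+\frac14\omega_4\phi^4+\frac16\phi^6-m\phi$ near a tricritical point. We take $(\omega_2,\omega_4)$ as coordinates, with $-\omega_4$ in the role of $\mu$. The CEP lies at $(\omega_2,\omega_4,m)=(5\phi^4,-\frac{10}3\phi^2,\frac83\phi^5)$, where $\tau=(\phi^2,-1)$ and $\mathcal R=1/(2\phi^2)$. Equation (\ref{eq:cep}) gives
\begin{equation}
\delta_0(\omega_2,\omega_4)=2G\Big(\frac32,-\frac1{2\phi^2}\Big)-2G\Big(\frac12,-\frac1{2\phi^2}\Big)=(2G,0).
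\label{eq:tri}
\end{equation}
This is the exact effect of adding $-G\phi^2$. Each of the two terms diverges like $m^{-2/5}$, and the divergences cancel, as they must for a chirally invariant interaction.

To indicate the size of the effect, we insert $M=1.27$ GeV, $\alpha=0.39$, $m_l(M)=4.0$ MeV, $f_\pi=92$ MeV and $m_\pi=135$ MeV. With $\sigma_l^0=f_\pi^2m_\pi^2/(2m_l)$ we get
\begin{equation}
G\approx2.8\times10^{-3}\,{\rm GeV}^{-2},\qquad2G\sigma_l^0\approx0.11\,{\rm MeV}\approx0.027\,m_l .
\end{equation}
By Eq.~(\ref{eq:tadpole}) the four-quark term acts like a change of $m_l$ by less than three percent, which fades as the condensate melts. The change of $\mu_f$ is about $0.01$ MeV at $n_f=0.5\,{\rm fm}^{-3}$.

The resulting shifts can be estimated, though not bounded. A chiral-limit transition temperature of $132$ MeV \cite{HotQCD19} and $O(4)$ scaling give $\partial T_{pc}/\partial\ln m_l\approx13$ MeV. For $\sigma_l\approx\sigma_l^0/2$ this sets a scale of $0.2$ MeV for the shift of the crossover. At the CEP, tricritical scaling suggests $\partial\ln\mu_E/\partial\ln m_l<2/5$. The light-quark mass term in Eq.~(\ref{eq:cep}) then changes $\mu_E$ by about half a percent or less, and Eq.~(\ref{eq:tri}) shows that the susceptibility term opposes it. This points to a shift well below the three percent of \cite{GGM}.

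The derivation also shows where a truncation can produce a spurious shift. In QCD the constant $\Pi_c(0)$ has no effect after matching, and the $k^2$ term in Eq.~(\ref{eq:Pi}) reduces to Eq.~(\ref{eq:JJ}). Both statements need the charm loop in the gluon vertices. In \cite{WFL,FLW,GGM} the Yang-Mills diagrams of the gluon DSE receive no charm contribution, and the direct effect of the loop is $Z\to Z/(1+\Pi_cZ)$. Since $Z$ depends strongly on momentum, this is not a rescaling even for constant $\Pi_c$. Retuning the coupling then leaves a deformation that carries no factor $1/M^2$.

The constant is in fact the dominant part of $\Pi_c$. For the subtraction point of $10$ GeV used in \cite{GGM}, Eq.~(\ref{eq:Pi}) gives $\Pi_c(0)\approx2.55$ in units of $\alpha_s/6\pi$. In the same units, $\Pi_c$ varies by at most $k^2/(5M^2)\approx0.12$ up to $k=1$ GeV. We have not determined how much of the shift reported in \cite{GGM} is due to this. The problem is avoided by keeping the three-flavor gluon DSE and making the replacement (\ref{eq:tadpole}) in the quark DSE.

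Some limitations remain. The existence and absolute location of the CEP are inputs here, and a crossover line defined by the Polyakov loop is not covered. Equation (\ref{eq:law}) is asymptotic. At the physical charm mass the logarithms suppress the $F^3$ operator only by $\alpha^{0.75}\approx0.5$, and neither this operator nor thermal charm is included in our estimates. The closed formulas omit $1/N_c$ corrections, among them thermal pions, which may be sizable near the crossover. Equations (\ref{eq:lines}) and (\ref{eq:ising}) do not rely on factorization, and they specify the three-flavor expectation values needed for a precise value at $N_c=3$.

\end{document}
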